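\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,makecell,float}
\usepackage[margin=24mm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ks}{k^{\mathrm{s}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{A short proof of the classification of maximal subgroups\\ of maximal rank in the classical algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $k$ be any field. Ganeshalingam, Sercombe and Voggesberger have listed the possible embeddings of Tits indices for the isotropic maximal reductive subgroups of maximal rank in an absolutely simple $k$-group of classical type. Their proof is a long case-by-case calculation, assisted by computer. We give a short proof, valid in every characteristic. Apart from a brief argument in type $D_4$, it amounts to comparing the orbits of two groups of signed permutations.
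{\let\thefootnote\relax\footnotetext{2020 \textit{Mathematics Subject Classification}. Primary 20G15; Secondary 20G07, 17B22.}}
\end{abstract}

\section{Introduction}

The subgroups of a reductive group that contain a maximal torus were among the first to be understood. Borel and de Siebenthal \cite{BD} described them for compact Lie groups, Dynkin \cite{Dy} over the complex numbers, and Borel and Tits \cite{BT} in arbitrary characteristic. In the classical groups they take their place in the general subgroup theorems of Aschbacher \cite{As} over finite fields and of Liebeck and Seitz \cite{LS} over algebraically closed fields.

Over an arbitrary field one also has to say which forms of a subgroup can lie in which forms of the ambient group. For this purpose Sercombe \cite{S} introduced the \emph{embedding of indices} of a pair $H\subset G$, and determined its possible values when $G$ is exceptional and $H$ is isotropic and maximal. Ganeshalingam, Sercombe and Voggesberger \cite{GSV} did the same for classical $G$. Their proof, the only one we know of, starts from a table of almost primitive subsystems. For each subsystem and each index it finds, by explicit linear algebra, the root system $\Phi_a$ of the centraliser in $G$ of a maximal split torus of $H$. It then tests the candidates for the index of $G$ against $\Phi_a$.

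In this paper we replace those calculations by one observation. Outside type $D_4$, the indices of $H$ and $G$ give two groups of permutations of $\{\pm e_1,\dots,\pm e_N\}$. Call an orbit \emph{split} if it differs from its negative. Then $\Phi_a$ can be read from the split orbits for $H$, and each of these is a union of split orbits for $G$. The numerical conditions in the classification follow by counting. We also find the relevant subsystems directly, from the connected components of a graph. The only classification we quote is Tits's list of indices, which is needed to state the result.

Describing tori in classical groups by signed permutations is an old idea. See Carter's signed cycle types \cite{Ca}, or the account by \'etale algebras with involution in \cite{PR}. Our orbit sums appear case by case among the basis vectors computed in \cite[Appendix]{GSV}. Lemma \ref{basic} is part of \cite[Thm.\ 1]{S}, and the subsystems in Lemma \ref{subsystems} are well known. We include proofs of both.

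From now on $k$ is a field of characteristic $p\geq0$, with separable closure $\ks$ and absolute Galois group $\Gamma=\Gal(\ks/k)$. Groups and subgroups are defined over $k$, and reductive groups are smooth and connected. A subgroup of $G$ has \emph{maximal rank} if it contains a maximal torus of $G$. It is \emph{maximal reductive} if it is maximal among the proper reductive subgroups, and \emph{isotropic} if it contains a non-trivial split torus.

\begin{Theorem}\label{main}
Let $G$ be an absolutely simple $k$-group of classical type, and let $H$ be an isotropic maximal reductive subgroup of maximal rank in $G$.
\begin{itemize}
\item[(i)] If the centre of $H$ contains a non-trivial split torus, then $H$ is a Levi subgroup of a maximal parabolic subgroup of $G$.
\item[(ii)] Otherwise the embedding of indices of $H\subset G$ is conjugate to one listed in Table \ref{general}, or in Table \ref{dfour} when $G$ has type $D_4$.
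\end{itemize}
\end{Theorem}

Part (ii) is \cite[Thm.\ 1.1]{GSV}. The Appendix contains our tables and explains how they expand into those of \cite{GSV}. The subgroups in (i), such as $\mathrm{GL}_2\subset\mathrm{SL}_3$, are left out of the tables of \cite{GSV}, because the combinatorial notion of maximality used there forbids a central split torus. Their indices come from that of $G$ by deleting one orbit of white vertices. Like \cite[Thm.\ 1.1]{GSV}, our theorem does not assert that every entry is realised over some field.

\section{Preliminaries}

We use the basic theory of reductive groups over a field \cite{Bo} freely.

\subsection{The index}

Let $G$ be reductive, with a maximal split torus $S$ and a maximal torus $T\supseteq S$. Let $\Phi$ be its root system in $E=X(T)\otimes\R$. Write $W(\Sigma)$ for the Weyl group of a subsystem $\Sigma$, and put $W=W(\Phi)$. Give $E$ an inner product invariant under $W$ and $\Gamma$. The roots trivial on $S$ are those orthogonal to $E^\Gamma$, and they form a subsystem $\Phi_0$.

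Order $E$ lexicographically by the inner products with an ordered basis. The order is \emph{adapted} to a subspace if the basis begins with a basis of that subspace. Take an order adapted to $E^\Gamma$; it is a $\Gamma$-order in the sense of \cite{S}. Let $\Lambda$ be the resulting base of $\Phi$, and put $\Lambda_0=\Lambda\cap\Phi_0$.

For $\sigma\in\Gamma$, the positive systems $\Phi^+$ and $\sigma\Phi^+$ agree outside $\Phi_0$. So there is a unique $w_\sigma\in W(\Phi_0)$ with $w_\sigma\sigma\Lambda=\Lambda$. The maps $w_\sigma\sigma$ form a group $\Xi$, and the \emph{index} of $G$ is $\cG=(E,\Lambda,\Lambda_0,\Xi)$. Its \emph{diagram} is the Dynkin diagram with the action of $\Xi$, the vertices in $\Lambda_0$ being black and the others white. We put
\[
U(\cG)=W(\Phi_0)\,\Xi .
\]
This group is generated by $W(\Phi_0)$ and the image of $\Gamma$, so its fixed space is $E^\Gamma$.

\subsection{The embedding of indices}

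Let $H\subset G$ be reductive of maximal rank. Choose a maximal split torus $S_H$ of $H$ and a maximal torus $T_H\supseteq S_H$ of $H$, and put $M=Z_G(S_H)$. We may take $S\supseteq S_H$. Then some $g\in M(\ks)$ conjugates $T_H$ to $T$, and it induces an isomorphism $\theta\colon X(T_H)\otimes\R\to E$, which we treat as an identification.

Now $\Gamma$ acts on $E$ in two ways, through $T_H$ and through $T$. Call the fixed spaces $E_H$ and $E_G$. The root system of $M$ is
\[
\Phi_a=\{\alpha\in\Phi:\alpha\perp E_H\}.
\]
Since $g\in M(\ks)$, the two actions of any $\sigma\in\Gamma$ differ by an element of $W(\Phi_a)$. In particular $E_H\subseteq E_G$.

An order adapted to both $E_H$ and $E_G$ gives the index $\cG$ of $G$ and the index $\cH=(E,\Delta,\Delta_0,\Pi)$ of $H$. The triple $(\cG,\cH,\theta)$ is the \emph{embedding of indices} \cite{S}. Two embeddings are \emph{conjugate} if, for suitable choices in this construction, an element of $W$ carries one to the other. We write $\Psi$ for the root system of $H$, and $\Psi_0=\Psi\cap\Phi_a$ for the subsystem with base $\Delta_0$.

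\begin{Lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(E1)] $W(\Phi_a)\,\Xi=W(\Phi_a)\,\Pi$. In particular $\Xi$ and $\Pi$ have the same image modulo $W$.
\item[(E2)] $\Phi_0\subseteq\Phi_a$.
\item[(E3)] Every irreducible component of $\Phi_a$ that lies in $\Psi$ lies in $\Phi_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(E2) holds because $E_H\subseteq E_G$. Hence $W(\Phi_0)$ and $W(\Psi_0)$ both lie in $W(\Phi_a)$. As the two Galois actions agree modulo $W(\Phi_a)$, we get (E1).

The union of the components in (E3) is $\Gamma$-stable, so it is the root system of a semisimple normal subgroup $K$ of $M$. This subgroup lies in $Z_H(S_H)$, so it is anisotropic by the maximality of $S_H$. Conjugation maps the split torus $S\subseteq M$ to the adjoint group of $K$, which is also anisotropic. Hence $S$ centralises $K$, and the roots of $K$ are trivial on $S$.
\end{proof}

The next lemma shows that $\theta$ need not be recorded separately. As usual, the Dynkin diagrams of different bases of $\Phi$ are identified by means of $W$.

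\begin{Lemma}\label{determined}
An embedding of indices is determined up to conjugacy by the $W$-conjugacy class of $\cH$ and the diagram of $G$.
\end{Lemma}

\begin{proof}
Let $<$ be any order adapted to $E_H$. Keep its initial basis of $E_H$, and extend this so as to get an order $<'$ adapted to $E_G$ as well. The two positive systems agree outside $\Phi_a$, so they differ by some $w\in W(\Phi_a)$. Since $w$ fixes $E_H$ pointwise, we may alter $g$ by a representative of $w$ in $M(\ks)$ and so arrange that $\Lambda$ is the base defined by $<$.

Now $E_H$ is the fixed space of $U(\cH)$, so it depends only on $\cH$. Given two embeddings whose indices $\cH$ are $W$-conjugate, we can therefore use corresponding orders $<$ in both. The conjugating element then matches the bases $\Lambda$. If the diagrams of $G$ agree, it also matches $\Lambda_0$ and $\Xi$.
\end{proof}

\subsection{Maximal subsystems}

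For a finite set $I$ of positive integers, put
\begin{align*}
A(I)&=\{e_a-e_b: a\neq b\in I\}, & B(I)&=D(I)\cup\{\pm e_a:a\in I\},\\
D(I)&=\{\pm e_a\pm e_b:a\neq b\in I\}, & C(I)&=D(I)\cup\{\pm2e_a:a\in I\}.
\end{align*}
A classical root system has the form $\Phi=X(\{1,\dots,N\})\subset\R^N$ with $X\in\{A,B,C,D\}$. Its rank $n$ is $N-1$ if $X=A$, and $N$ otherwise. Its standard base consists of the roots $\alpha_a=e_a-e_{a+1}$ for $a<N$, together with $\alpha_N=e_N$, $2e_N$, $e_{N-1}+e_N$ in types $B$, $C$, $D$ respectively. For the root system of $G$ we take $n\geq2,3,4$ in these three types. For subsystems we allow every $N$, and $A_{-1},A_0,B_0,C_0,D_0,D_1$ are empty.

Let $\cA$ be the group $\{\pm1\}\times S_N$ if $X=A$, and the group of all signed permutations otherwise. The stabiliser of the standard base in $\cA$ is $\langle\tau\rangle$, where
\[
\tau\colon e_a\mapsto-e_{N+1-a}\ \text{ in type }A,\qquad
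\tau\colon e_N\mapsto-e_N\ \text{ in type }D,\qquad
\tau=1\ \text{ in types }B,C.
\]
If $\Phi$ is irreducible of rank at least $2$ and is not $D_4$, then $\Aut(\Phi)=\cA$.

A \emph{subsystem} of $\Phi$ is a subset stable under the reflections in its own elements. It is \emph{closed} if it contains every root that is a sum of two of its elements. In classical type this can fail only for two orthogonal short roots whose sum is a long root, and there the structure constant is $\pm2$. So a subsystem is \emph{$p$-closed} in the usual sense if and only if it is closed or $p=2$. We quote the following result; see \cite[\S3]{BT}, or \cite[\S13.1]{MT} together with Galois descent.

\begin{Theorem}\label{boreltits}
Fix a maximal torus of an absolutely simple $k$-group of classical type. Taking root systems gives an isomorphism of partially ordered sets from the reductive subgroups containing this torus to the $\Gamma$-stable $p$-closed subsystems of $\Phi$.
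\end{Theorem}

\begin{Lemma}\label{subsystems}
Let $\Phi=X(\{1,\dots,N\})$ and $\Pi\leq\cA$. Let $\Psi$ be maximal among the proper $\Pi$-stable $p$-closed subsystems of $\Phi$. Up to $\cA$, one of the following holds.
\begin{itemize}
\item[(a)] $\Psi=X(I_1)\cup\dots\cup X(I_t)$ for a partition of $\{1,\dots,N\}$ into $t\geq2$ blocks, and $p=2$ if $X=B$. Either $t=2$ and $\Pi$ stabilises both blocks, or $\Pi$ permutes the blocks transitively and primitively.
\item[(b)] $X=B$ and $\Psi=D(I)\cup B(I')$ for complementary $\Pi$-stable blocks $I\neq\varnothing$ and $I'$. If $p=2$ then $I'=\varnothing$.
\item[(c)] $X=C$, $p=2$ and $\Psi=D(\{1,\dots,N\})$.
\item[(d)] $\Psi=A(\{1,\dots,N\})$, and either $X=D$, or $X=C$ and $p\neq2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose first that $X=B$ and $p\neq2$. Let $I'=\{a:e_a\in\Psi\}$, and let $I$ be its complement. Then $I\neq\varnothing$, since $\Psi$ is closed and proper. No root of $\Psi$ involves both $I$ and $I'$, because its reflection would move some $e_a\in\Psi$ out of $\Psi$. So $\Psi$ lies in the proper, closed, $\Pi$-stable subsystem $D(I)\cup B(I')$, and (b) holds.

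In all other cases, every partition of $\{1,\dots,N\}$ gives a $p$-closed subsystem $\bigcup_sX(I_s)$. Join $a$ to $b$ when $\Psi$ contains one of the roots $\pm e_a\pm e_b$, and let $I_1,\dots,I_t$ be the components of this graph. They are permuted by $\Pi$.

Suppose $t\geq2$. Maximality gives $\Psi=\bigcup_sX(I_s)$. It also shows that no strictly coarser partition with at least two parts is $\Pi$-invariant. This is (a).

Suppose $t=1$. Choose a spanning tree, and change signs of coordinates so that its edges come from roots $e_a-e_b$ of $\Psi$. The reflections in these roots generate $S_N$. Hence $\Psi\supseteq A_{N-1}$ and $X\neq A$. If $\Psi$ contains a root $e_a+e_b$ then it contains $D_N$, and if it contains a multiple of some $e_a$ then it is $\Phi$. So $\Psi$ is $A_{N-1}$ or $D_N$. Finally, $D_N$ is $\cA$-stable, and it is proper and $p$-closed exactly when $X=B$, or $X=C$ and $p=2$. This gives (b), (c) or (d).
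\end{proof}

\subsection{Indices of classical type}

We quote the following from Tits \cite[3.1.2, 3.2.1, Table II]{T}.

\begin{Theorem}\label{tits}
\begin{itemize}
\item[(T1)] Each irreducible component of the diagram of a reductive group, with the action of its stabiliser, is the diagram of an absolutely simple group over an extension of $k$. The diagram is invariant under the opposition involution.
\item[(T2)] Consider an absolutely simple group of classical type with $\Xi\leq\langle\tau\rangle$. There are integers $d\geq1$ and $r\geq0$ such that, up to $\tau$, the white vertices are $\alpha_d,\alpha_{2d},\dots,\alpha_{rd}$ and their images under $\Xi$. Moreover
\[
\begin{array}{ll@{\qquad}ll}
{}^1\!A: & (r+1)d=N, & C: & rd\leq N,\ \text{and } r=N\text{ if }d=1,\\
{}^2\!A: & d\mid N,\ \ 2rd\leq N, & {}^1\!D: & rd\leq N,\ \ rd\neq N-1,\\
B: & d=1,\ \ r\leq N, & {}^2\!D: & rd\leq N-1,
\end{array}
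\]
and in types $C$ and $D$ the integer $d$ is a power of $2$ dividing $2N$.
\item[(T3)] For an isotropic group of type $D_4$, the subsystem $\Phi_0$ is $\varnothing$, $A_1^2$, $A_1^3$ or $A_3$. If $3$ divides $|\Xi|$, then $\Phi_0$ is $\varnothing$ or $A_1^3$.
\end{itemize}
\end{Theorem}

The index in (T2) is written $X^{(d)}_{n,r}$. It is \emph{inner} (left superscript $1$) if $\Xi=1$, and \emph{outer} (left superscript $2$) otherwise. When $r=0$ we ignore $d$, except in type ${}^1\!A$. In type ${}^1\!D$ with $rd=N$ and $d>1$, the diagram has two \emph{orientations}, exchanged by $\tau$.

We shall use (T2) in small rank too, reading ``outer'' as ``$\tau$ occurs on $\R^N$''. For $A_1$, $B_1$, $C_1$ and $D_2$ it allows every $\Xi$-invariant colouring. For $C_2$ and $D_3$ it agrees with the lists for $B_2$ and $A_3$. For ${}^1\!D_4$ it is invariant under triality. The empty systems $A_0$ and $D_1$ will occur only in outer form, with $r=0$.

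\subsection{Split orbits}

Let $\Omega=\{\pm e_1,\dots,\pm e_N\}$ and $U\leq\cA$. An orbit $O$ of $U$ on $\Omega$ is \emph{split} if $O\neq-O$, in which case $O\cap-O=\varnothing$. The split orbits come in pairs $\pm O$. The fixed space of $U$ in $\R^N$ is spanned by the sums
\[
v_O=\sum_{\omega\in O}\omega\qquad(O\text{ split}).
\]
The \emph{tail} of $U$ is the set of $a$ such that $e_a$ lies in no split orbit.

\begin{Lemma}\label{orbits}
For the index $\mathcal I=X^{(d)}_{n,r}$, the split orbits of $U(\mathcal I)$ and the size $j$ of its tail are as follows.
\[
\begin{array}{c|ccc}
\text{type} & \text{number of pairs} & \text{size of each orbit} & j\\ \hline
{}^1\!A & r+1 & d & 0\\
{}^2\!A & r & 2d & N-2rd\\
B,\ C,\ D & r & d & N-rd
\end{array}
\]
\end{Lemma}

\begin{proof}
Put $P_s=\{e_{(s-1)d+1},\dots,e_{sd}\}$, for $s\leq r+1$ in type ${}^1\!A$ and for $s\leq r$ otherwise. The black vertices make each $P_s$ an orbit of $W(\Phi_0)$. So the sets $\pm P_s$ are split orbits of $U(\mathcal I)$, except in type ${}^2\!A$, where we get $\pm(P_s\cup\tau P_s)$. Any remaining elements of $\Omega$ form a single orbit. They are joined by the remaining black vertices, with the help of $\tau$ in type ${}^2\!A$ and in type ${}^2\!D$ with $j=1$.
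\end{proof}

\section{Proofs}

\underline{Proof of Theorem \ref{main}.}

Suppose the centre of $H$ contains a non-trivial split torus. The centraliser of that torus contains $H$ and is a Levi subgroup of a proper parabolic subgroup \cite[20.4]{Bo}. It therefore lies in a Levi subgroup of a maximal parabolic subgroup, and the latter Levi subgroup equals $H$ by maximality. This proves (i).

A subsystem containing $\Psi$ is $W(\Psi)$-stable, so it is $\Gamma$-stable if and only if it is $\Pi$-stable. By Theorem \ref{boreltits}, part (ii) reduces to the following combinatorial statement.

\begin{Theorem}\label{comb}
Suppose that $E_H\neq0$, that $\Psi$ is maximal among the proper $\Pi$-stable $p$-closed subsystems of $\Phi$, and that
\begin{equation}\label{nofix}\tag{$*$}
\text{$\Pi$ fixes no non-zero vector of $E$ orthogonal to $\Psi$.}
\end{equation}
Then $(\cG,\cH,\theta)$ is listed in Table \ref{general} or Table \ref{dfour}.
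\end{Theorem}

By \eqref{nofix}, the space $E_H$ lies in the span of $\Psi$. Hence $\Delta$ has a white vertex, and so $n\geq2$. By Lemma \ref{determined}, we need only describe $\cH$ and the diagram of $G$.

\underline{The general case.}

Assume that $\Pi\leq\cA$, which is automatic unless $\Phi=D_4$. Then $\Xi\leq\cA$ by (E1). Put $U=U(\cH)$ and $U'=U(\cG)$, and let $J$ be the tail of $U$. For a split orbit $O$ of $U$, put
\[
\Phi_O=\Phi\cap\{\omega-\omega':\omega,\omega'\in O\}.
\]
The \emph{degree} of a split orbit of $U$ or $U'$ is its size, divided by $2$ if $G$ has type ${}^2\!A$. In that type, both groups contain elements exchanging $\{e_a\}$ with $\{-e_a\}$, so every orbit is divided equally between these two sets. Thus if $O$ has degree $f$, then $\Phi_O$ is $A_{f-1}^2$ when $G$ has type ${}^2\!A$, and $A_{f-1}$ otherwise.

\begin{Lemma}\label{compare}
\begin{itemize}
\item[(1)] $\Phi_a$ is the orthogonal union of $X(J)$ and the systems $\Phi_O$, one for each pair $\pm O$ of split orbits of $U$.
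\item[(2)] Each split orbit $O$ of $U$ is a union of split orbits of $U'$.
\item[(3)] If $\Phi_O\subseteq\Psi$, then $O$ is a single orbit of $U'$.
\item[(4)] If $\Phi_a\subseteq\Psi$, then $U$ and $U'$ have the same split orbits.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) The projections of the $v_O$ to $E$ span $E_H$, so a root lies in $\Phi_a$ exactly when it is orthogonal to every $v_O$. For $\omega\in\Omega$, the product $(\omega,v_O)$ is $1$ if $\omega\in O$, is $-1$ if $\omega\in-O$, and is $0$ otherwise. Hence a root $\omega-\omega'$ with $\omega'\neq-\omega$ lies in $\Phi_a$ exactly when $\omega$ and $\omega'$ lie in the same split orbit or both belong to the tail. A multiple of $e_a$ lies in $\Phi_a$ exactly when $a\in J$. The pieces are orthogonal because they involve disjoint sets of coordinates.

(2) By (E1) and (E2) we have $U'\subseteq W(\Phi_a)U$. So $U'$ fixes $v_O$, and it stabilises $O=\{\omega\in\Omega:(\omega,v_O)=1\}$. Any orbit inside $O$ is split.

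(3) By (1) and (E3) we have $W(\Phi_O)\subseteq U'$. The group $W(\Phi_O)$ is transitive on $O$, except in type ${}^2\!A$. There it is transitive on each half of $O$, and every orbit of $U'$ in $O$ meets both halves.

(4) By (E2) and (E3) we have $\Phi_0=\Phi_a$, so (E1) gives $U\subseteq U'$. Every split orbit of $U'$ is then a union of split orbits of $U$. Now apply (2).
\end{proof}

We now fill in Table \ref{general}.

\emph{The columns $\Psi$ and $\Pi$.} Lemma \ref{subsystems} gives $\Psi$. In cases (c) and (d) we regard $\{1,\dots,N\}$ as a single block. Choose coordinates so that $\Delta$ is the standard base on each block. An element of $\Pi$ permutes the blocks, and identifies each block with its image either in the standard way or through the map $\tau$ for that block. If $X=A$, it makes the same choice on every block. This gives the groups in the column $\Pi$.

Condition \eqref{nofix} forces a block to be outer in the following situations: in case (d); when the block is a $D_1$; and when $X=A$ and $\Pi$ stabilises both blocks. In each of them, an inner block would leave fixed a line of $E$ orthogonal to $\Psi$.

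It remains to consider $X=A$ with $\Pi$ transitive on the blocks. If $G$ is inner, so are the blocks. Suppose that $G$ is outer and the blocks are inner, and put $u_s=\sum_{a\in I_s}e_a$. Then the sum of the $\Pi$-orbit of $u_1$ has the form $\sum_s\pm u_s$, and both signs occur. Its projection to $E$ contradicts \eqref{nofix}. So the blocks are outer exactly when $G$ is.

\emph{The column $\cH$.} By (T1), each block, with the action of its stabiliser in $\Pi$, carries one of the indices in (T2). Lemma \ref{orbits} gives its split orbits and its tail.

\emph{The columns $\Phi_a$ and $\cG$.} Write $\cG=X^{(c)}_{n,i}$. By Lemma \ref{orbits}, the group $U'$ has $i$ pairs of split orbits ($i+1$ in type ${}^1\!A$), all of degree $c$. There are three situations.

\emph{Rows 1, 4, 5, 8.} Here $\Pi$ stabilises every block, and we are not in case (d). The split orbits of $U$ are those of the blocks. Each $\Phi_O$ lies in the root system of its block, and hence in $\Psi$. By Lemma \ref{compare}(3), every block with a white vertex has $d=c$.

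So $U$ has $r+r'$ pairs of split orbits, all of degree $d=c$, and $|J|=j+j'$. (For a single block, read $r'=j'=0$.) Part (1) of the lemma gives $\Phi_a$, and part (2) gives $i\geq r+r'$. If $J$ is empty or lies in a single block of type $X$, then $\Phi_a\subseteq\Psi$, and part (4) gives $i=r+r'$. These are the conditions for equality in the table.

\emph{Rows 2, 3, 6.} Here $\Pi$ permutes $t$ blocks transitively. Intersecting with the first block is a bijection from the orbits of $U$ to the orbits of the stabiliser of that block. It commutes with negation and divides sizes by $t$. So $U$ has $r$ pairs of split orbits ($r+1$ in row 2), all of degree $td$, and $|J|=tj$. Part (1) gives $\Phi_a$. Part (2) gives $c\mid td$, and in rows 3 and 6 it also gives $ic\geq rtd$.

\emph{Row 7.} This is case (d). The block has type ${}^2\!A$ while $G$ has type $C$ or $D$. So $U$ has $r$ pairs of split orbits, all of degree $2d$, and $|J|=j$. Part (1) gives $\Phi_a$, and part (2) gives $c\mid2d$ and $ic\geq2rd$.

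This completes the general case.

\underline{Type $D_4$.}

We first find $\Psi$. The roots orthogonal to a given root form an $A_1^3$, so each root lies in a unique $A_1^4$. If $\Psi$ contains no $A_2$, then all its roots determine the same $A_1^4$. This subsystem is $\Pi$-stable, so it equals $\Psi$.

Otherwise, after conjugating by $W$, we may assume that $\Psi\supseteq A(\{1,2,3\})$. The other $18$ roots form three orbits under $\{\pm1\}\times W(A_2)$, represented by $e_1+e_2$, $e_3-e_4$ and $e_3+e_4$. Adjoining one orbit gives an $A_3$, and adjoining two generates $\Phi$. So $\Psi$ is $A_2$ or one of these three $A_3$'s. The latter are $W$-conjugate to the three subdiagrams of type $A_3$, so they are conjugate under $\Aut(\Phi)$.

\emph{The case $\Psi=A_1^4$.} Write $\Delta=\{\beta_1,\dots,\beta_4\}$. The roots outside $\Psi$ are the sixteen vectors $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$, so the stabiliser of $\Delta$ in $\Aut(\Phi)$ is $S_4$. As $W$ is transitive on the subsystems $A_1^4$ and their bases, this $S_4$ maps onto $\Aut(\Phi)/W=S_3$.

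The space $E_H$ is spanned by the sums of the white $\Pi$-orbits in $\Delta$. So one of the sixteen roots lies in $\Phi_a$ exactly when its signs add up to zero on every white orbit.

If some white orbit has odd size, then $\Phi_a=\Psi_0$. Hence $\Phi_0=\Psi_0$ by (E2) and (E3), and $\Psi_0\neq A_1$ by (T3). Otherwise the sizes of the white orbits are $(2,2)$, $(2)$ or $(4)$. Then $\Phi_a$ has $4$, $4+8$ or $6$ roots, and it is $A_1^2$, $A_3$ or $A_1^3$ respectively. The possibilities for $\Phi_0$ follow from (E2) and (T3).

\emph{The case $\Psi=A_3$.} We may take $\Psi=D(\{1,2,3\})$. Then $\Pi$ stabilises $\{\pm e_4\}$, and hence also its $W$-orbit $\Omega$. So $\Pi\leq\cA$, and row 5 of Table \ref{general} applies with blocks $D_1$ and $D_3$. Let $\tau_1$ and $\tau_3$ be their maps $\tau$. As the block $D_1$ is outer, $\Pi$ is $\langle\tau_1\rangle$, $\langle\tau_1\tau_3\rangle$ or $\langle\tau_1,\tau_3\rangle$. The group $G$ is inner only in the second case.

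The parameters $(d,r')$ of the block $D_3$ are $(1,3)$, $(1,2)$, $(1,1)$ or $(2,1)$. These give $\Phi_a=\varnothing$, $A_1^2$, $A_3$ or $A_1^3$ respectively. For the first three, (E2) and (T3) give the possibilities for $\Phi_0$. For the last we have $c=2$. Then either $i=1$ and $\Phi_0=A_1^3$, or $G$ is inner, $i=2$ and $\Phi_0=A_1^2$.

\emph{The case $\Psi=A_2$.} We may take $\Delta=\{\alpha_2,\ \alpha_1+\alpha_2+\alpha_3+\alpha_4\}$, which the group $S_3$ of diagram automorphisms fixes pointwise. No root is orthogonal to an $A_2$, so no non-trivial element of $W$ fixes $\Delta$ pointwise. Let $\beta$ be the sum of the two roots in $\Delta$. Then $-s_\beta$ exchanges these roots and commutes with $S_3$. So the stabiliser of $\Delta$ in $\Aut(\Phi)$ is $\Z_2\times S_3$.

By maximality, $\Pi$ stabilises none of the three $A_3$'s containing $\Psi$. So $3$ divides $|\Pi|$, and hence also $|\Xi|$. This leaves five subgroups $\Pi$. Both vertices of $\Delta$ are white, by (T2). If $\Pi$ fixes them, then $E_H$ is the span of $\Psi$ and $\Phi_a=\varnothing$. Otherwise $E_H=\R\beta$ and $\Phi_a=A_1^3$. Once more (E2) and (T3) give the possibilities for $\Phi_0$.

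This proves Theorem \ref{comb}, and with it Theorem \ref{main}. \qed

\section*{Appendix}

\subsection*{A. The tables}

In both tables, $\cH$ has a white vertex and satisfies \eqref{nofix}. The index $\cG$ is one of those in Theorem \ref{tits} and satisfies (E1)--(E3). In particular $\Xi$ is determined by $\Pi$, and (E2) and (E3) restrict the orientation of $\cG$.

An entry describes $\cH$ up to $\Aut(\Phi)$. Outside type $D_n$ with $n$ even, this is a single $W$-conjugacy class, because $\Aut(\Phi)=\{\pm1\}W$ and $\cH$ is invariant under opposition. For even $n$ in type $D_n$, an entry stands for all its images under diagram automorphisms, as it does in \cite{GSV}.

The conventions for Table \ref{general} are as follows.
\begin{itemize}
\item The blocks have sizes $m,m'$ with $m+m'=N$, or there are $t\geq2$ blocks of size $m$ with $tm=N$. Sizes are positive, except that $m'=0$ is allowed in row 4, and is required there if $p=2$.
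\item The column $\cH$ gives the index on each block. The tail sizes $j,j'$ are as in Lemma \ref{orbits}. A block $D_1$ is outer.
\item In rows 2, 3 and 6, the image of $\Pi$ in $S_t$ is transitive and primitive, and $\Pi$ carries the colouring of the first block to the others.
\item The index of $G$ is $X^{(c)}_{n,i}$. In type $D$ it is inner exactly when every element of $\Pi$ changes an even number of signs. In row 7 this means that $n$ is even.
\end{itemize}

\begin{table}[H]\centering\footnotesize
\caption{Embeddings of indices, $\Phi\neq D_4$}\label{general}
\medskip
\setlength{\tabcolsep}{3.5pt}\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
& $G$ & $\Psi$ & $\Pi$ & $\cH$ & $\Phi_a$ & $\cG$\\ \hline\hline
1 & ${}^2\!A_n$ & $A_{m-1}A_{m'-1}$ & $\Z_2$ & ${}^2\!A^{(d)}_{m-1,r}\times{}^2\!A^{(d)}_{m'-1,r'}$ & $A_{d-1}^{2(r+r')}A_{j+j'-1}$ & \makecell{$c=d$, $i\geq r+r'$,\\ equality if $jj'=0$}\\ \hline
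2 & ${}^1\!A_n$ & $A_{m-1}^t$ & $\leq S_t$ & ${}^1\!A^{(d)}_{m-1,r}$ & $A_{td-1}^{r+1}$ & $c\mid td$\\ \hline
3 & ${}^2\!A_n$ & $A_{m-1}^t$ & \makecell{$\leq\Z_2\times S_t$,\\ not in $W$} & ${}^2\!A^{(d)}_{m-1,r}$ & $A_{td-1}^{2r}A_{tj-1}$ & $c\mid td$, $ic\geq rtd$\\ \hline
4 & $B_n$ & $D_mB_{m'}$ & $\leq\Z_2$ & $D^{(1)}_{m,r}\times B^{(1)}_{m',r'}$ & $B_{j+j'}$ & \makecell{$i\geq r+r'$,\\ equality if $j=0$}\\ \hline
5 & \makecell{$B_n$ $(p=2)$,\\ $C_n$, $D_n$} & $X_mX_{m'}$ & \makecell{$1$ for $B,C$;\\ $\leq\Z_2^2$ for $D$} & $X^{(d)}_{m,r}\times X^{(d)}_{m',r'}$ & $A_{d-1}^{r+r'}X_{j+j'}$ & \makecell{$c=d$, $i\geq r+r'$,\\ equality if $jj'=0$}\\ \hline
6 & \makecell{$B_n$ $(p=2)$,\\ $C_n$, $D_n$} & $X_m^t$ & \makecell{$\leq S_t$ for $B,C$;\\ $\leq\Z_2\wr S_t$ for $D$} & $X^{(d)}_{m,r}$ & $A_{td-1}^{r}X_{tj}$ & $c\mid td$, $ic\geq rtd$\\ \hline
7 & \makecell{$C_n$ $(p\neq2)$,\\ $D_n$} & $A_{n-1}$ & $\Z_2$ & ${}^2\!A^{(d)}_{n-1,r}$ & $A_{2d-1}^{r}X_j$ & $c\mid2d$, $ic\geq2rd$\\ \hline
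8 & $C_n$ $(p=2)$ & $D_n$ & $\leq\Z_2$ & $D^{(d)}_{n,r}$ & $A_{d-1}^{r}C_j$ & \makecell{$c=d$, $i\geq r$,\\ equality if $j=0$}\\ \hline
\end{tabular}
\end{table}

In Table \ref{dfour}, the index $\cG$ is recorded by the type of $\Phi_0$, and $\Xi$ is the image of $\Pi$ in $\Aut(\Phi)/W=S_3$. We write $S_3'$ for the graph of the sign character in $\Z_2\times S_3$.

\begin{table}[H]\centering\small
\caption{Embeddings of indices, $\Phi=D_4$}\label{dfour}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}\hline
$\Psi$ & $\Pi$ & $\cH$ & $\Phi_a$ & $\Phi_0$\\ \hline\hline
$A_1^4$ & $\leq S_4$ & a white orbit of odd size, $\Psi_0\neq A_1$ & $\Psi_0$ & $\Psi_0$\\
& & two white orbits, of size $2$ & $A_1^2$ & $\varnothing$, $A_1^2$\\
& & one white orbit, of size $2$ & $A_3$ & $\varnothing$, $A_1^2$, $A_3$\\
& & one white orbit, of size $4$ & $A_1^3$ & $\varnothing$, $A_1^2$ (if $3\nmid|\Pi|$), $A_1^3$\\ \hline
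$A_3$ & $\langle\tau_1\rangle$ & ${}^1\!D^{(1)}_{3,3}$ & $\varnothing$ & $\varnothing$\\
& $\langle\tau_1\tau_3\rangle$, $\langle\tau_1,\tau_3\rangle$ & ${}^2\!D^{(1)}_{3,2}$ & $A_1^2$ & $\varnothing$, $A_1^2$\\
& $\langle\tau_1\rangle$, $\langle\tau_1\tau_3\rangle$, $\langle\tau_1,\tau_3\rangle$ & $D^{(1)}_{3,1}$ & $A_3$ & $\varnothing$, $A_1^2$, $A_3$\\
& $\langle\tau_1\tau_3\rangle$ & ${}^2\!D^{(2)}_{3,1}$ & $A_1^3$ & $A_1^2$, $A_1^3$\\
& $\langle\tau_1,\tau_3\rangle$ & ${}^2\!D^{(2)}_{3,1}$ & $A_1^3$ & $A_1^3$\\ \hline
$A_2$ & $\Z_3$, $S_3$ & ${}^1\!A^{(1)}_{2,2}$ & $\varnothing$ & $\varnothing$\\
& $\Z_6$, $S_3'$, $\Z_2\times S_3$ & ${}^2\!A^{(1)}_{2,1}$ & $A_1^3$ & $\varnothing$, $A_1^3$\\ \hline
\end{tabular}
\end{table}

\subsection*{B. Comparison with the tables of \cite{GSV}}

The tables of \cite{GSV} for $A_n$, $B_n$ and $C_n$ correspond to our rows 1--3, 4--6 and 5--8 respectively. Their $n_m$ is our $t$. In type $A$, their $m$, $j$ and $j'$ are one less than ours. In type $B$ they count black vertices, so their $c$ is our $n-i$, and their $B_{n-1}$ is row 4 with $m=1$. They subdivide some rows according to $\Pi$ and the value of $j$. Their upper bounds on $i$ are the conditions (T2) for $\cG$, and their column $\Psi_0$ is read from the black vertices of $\cH$.

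They also attach a parameter $d$ to a block with no white vertex, and this may be taken to be $c$. Indeed, the required divisibility holds for $G$ and for the other block, and so it follows by subtraction. In type $C$ with $c=1$ there is no such block, since $j=0$ in row 5 gives $r+r'=i=n$.

Their table for $D_4$ is Table \ref{dfour}, written out for each conjugacy class of subgroups $\Pi$. In the version of \cite{GSV} available to us, the table for $D_n$ with $n>4$ displays only the family $A_{n-1}$, which is our row 7. The families $D_mD_{n-m}$ and $D_m^t$ are treated in the text of their Appendix D, with the same $\Phi_a$ as in our rows 5 and 6. They list all indices $\cG$ that pass their tests (A.2)--(A.4). These tests are (E1)--(E3), so our entries for these two families are among theirs as well.

\end{document}
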